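\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\del}{\delta}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}

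\begin{document}

\title[Sharp conditions for the free obstacle limit]{Trimmed branching random walk:\\ sharp conditions for the free obstacle limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A population of $N$ branching random walks on $(\eps\Z)^d$ is kept at constant size by deleting, at each birth, a particle from a site of maximal occupation. Atar, Mytnik and Wolansky showed that, for regular data and along some sequence $\eps_N\to0$, the system converges to the solution of a parabolic free obstacle problem. We determine the admissible sequences. Convergence holds for all data and all tie breaking rules if and only if $N\eps_N^d\ge\exp(-o(\sqrt{\log N}))$. When ties are broken uniformly at random, it holds for all data if and only if $N\eps_N^d\ge N^{-o(1)}$. In particular, the mean number of particles per site may tend to zero. The dimension is arbitrary, the drift is only bounded and measurable, and the initial condition is any probability measure. We also prove that the removal measure is absolutely continuous when the divergence of the drift is bounded below, answering a question of the same authors.
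\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main results}
In the trimmed branching random walk of \cite{AMW}, $N$ particles move and branch on the grid $\calS_\eps=(\eps\Z)^d$, and each birth is compensated by a death at a site of maximal occupation. The limit theorem of \cite{AMW} lets $N\to\iy$ first and $\eps\to0$ afterwards. It therefore yields convergence along some sequence $\eps_N\to0$, without saying which. We find exactly which sequences work, and we remove the regularity assumptions on the drift and the initial condition.

Let $E$ be the set of $2d$ unit vectors of $\Z^d$. A particle at $x$ jumps to $x+\eps v$, $v\in E$, at rate $\eps^{-2}+\eps^{-1}q_{\eps,v}(x)$. Denote the generator of this walk by $\calL_\eps$. Put $b_\eps=\sum_vq_{\eps,v}v$, extended as a constant to each cell $x+[0,\eps)^d$.

\begin{assumption}[Drift]\label{as1}
One has $|q_{\eps,v}(x)|\le C_1$ for a constant $C_1$, and $b_\eps\to b$ weakly-$*$ in $L^\iy(\R^d,\R^d)$ as $\eps\to0$.
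\end{assumption}

Every bounded measurable $b$ arises in this way: let $q_{\eps,v}(x)$ be the positive part of the average of $v\cdot b$ over the cell of $x$.

Let $\eta_t(x)$ be the number of particles at $x$ at time $t$, and let $K_t=\max_x\eta_t(x)$. A \emph{tie breaking rule} assigns to each configuration $\eta$ a probability distribution $\sigma(\eta,\cdot)$ on its set of maximizers. It may depend on $N$. Each particle gives birth, at its own site, at rate $1$. If a birth occurs at time $t$, a particle is simultaneously removed from a site drawn from $\sigma(\eta_{t-},\cdot)$. The rule of \cite{AMW} selects the first maximizer in a fixed total order, for instance the \emph{lexicographic} one. The \emph{uniform} rule gives all maximizers the same probability.

Throughout, $\eps=\eps_N\to0$ is a given sequence, and
\[
\xi^N_t=\frac1N\sum_x\eta_t(x)\del_x,\qquad \beta^N(dx,dt)=\sigma(\eta_t,dx)\,dt .
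\]
Let $\calM_1$ be the space of probability measures on $\R^d$ with the weak topology. Let $\calM^{(1)}$ be the space of measures $\beta(dx,dt)=\beta_t(dx)dt$ on $\R^d\times\R_+$ with $\beta_t\in\calM_1$, with weak convergence on each $\R^d\times[0,T]$.

\begin{assumption}[Initial condition]\label{as2}
There is $\xi_0\in\calM_1$ such that $\xi^N_0\to\xi_0$ in probability.
\end{assumption}

Write $\calL=\Delta+b\cdot\nabla$, $u_t=u(\cdot,t)$, and $|\cdot|_p$ for the $L^p$ norm. The free obstacle problem is
\begin{equation}\label{pde}
\pl_tu=\calL^*u+u-\beta,\qquad \beta(\{(x,t):u(x,t)<h(t)\})=0,\qquad h(t)=|u_t|_\iy .
\end{equation}

\begin{definition}\label{def}
A solution of \eqref{pde} starting from $\xi_0$ consists of $\beta\in\calM^{(1)}$ and a continuous function $u$ on $\R^d\times(0,\iy)$ such that each $u_t$ is a probability density, $\beta$ does not charge $\{u<h\}$, and
\begin{equation}\label{weak}
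\lan\ph,u_t\ran=\lan\ph,\xi_0\ran+\int_0^t\big[\lan\calL\ph+\ph,u_r\ran-\lan\ph,\beta_r\ran\big]dr,\qquad t>0,\ \ph\in C^\iy_c(\R^d).
\end{equation}
\end{definition}

The relevant parameter is $\rho=\rho_N=N\eps_N^d$, the mean number of particles per site at unit density. Consider the two conditions
\begin{align}
\log^+(1/\rho_N)&=o(\sqrt{\log N}),\tag{A}\label{A}\\
\log^+(1/\rho_N)&=o(\log N).\tag{B}\label{B}
\end{align}

\begin{theorem}\label{th1}
(a) For every bounded measurable $b$ and every $\xi_0\in\calM_1$, problem \eqref{pde} has exactly one solution $(u,\beta)$. The map $t\mapsto u_t$ is continuous from $(0,\iy)$ to $C_0(\R^d)$. It is continuous on $[0,\iy)$ if $\xi_0$ has a density $u_0\in C_0(\R^d)$.

(b) Let Assumptions \ref{as1} and \ref{as2} hold. Suppose that either \eqref{A} holds and the tie breaking rule is arbitrary, or \eqref{B} holds and the rule is uniform. Then, with $\xi_t=u_t\,dx$ for $t>0$,
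\[
(\xi^N,\beta^N)\to(\xi,\beta)\quad\text{in probability in } D(\R_+,\calM_1)\times\calM^{(1)}.
\]
\end{theorem}

Neither condition can be weakened, even for symmetric walks and Gaussian data.

\begin{theorem}\label{th2}
Let $q_{\eps,v}\equiv0$, and let Assumption \ref{as2} hold with $\xi_0(dx)=\pi^{-d/2}e^{-|x|^2}dx$. Suppose that $\xi^N\to\xi$ in probability, where $\xi$ is given by the solution of \eqref{pde}.

(a) If the rule is lexicographic, then \eqref{A} holds.

(b) If the rule is uniform, then \eqref{B} holds.
\end{theorem}

The last result concerns the shape of the solution.

\begin{theorem}\label{th3}
Let $b$ be bounded, with $\nabla\cdot b\ge-C_2$ in the sense of distributions. Then $e^{-(1+C_2)t}h(t)$ is nonincreasing, and for a.e.\ $t$,
\[
\beta_t(dx)\le\big((1+C_2)h(t)-h'(t)\big)1_{\{u(x,t)=h(t)\}}\,dx .
\]
In particular, $\beta$ is absolutely continuous, and the set of maximizers of $u_t$ has positive Lebesgue measure for a.e.\ $t$.
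\end{theorem}

\subsection{Related work}
The model and problem \eqref{pde} are due to Atar, Mytnik and Wolansky. Their Theorem 1.5 in \cite{AMW} assumes that $b$ and $\nabla b$ are bounded and Lipschitz, that the rates have corresponding regularity, and that $u_0$ is uniformly continuous. It gives well-posedness, and convergence along an unspecified sequence $\eps_N$. Atar, Mytnik and Schickentanz \cite{AMS} recently treated bounded measurable drift for $d=1$ and $u_0\in C_0(\R)$. Their particles are Brownian, occupation is counted in cells of length $\eps$, and ties are broken uniformly. The sequence of cell sizes is again unspecified.

Theorem \ref{th1}(a) extends the well-posedness results of both papers. Theorem \ref{th1} as a whole settles \cite[Problem 1.8]{AMW} for bounded measurable drift in every dimension. Theorem \ref{th3} answers the first question of \cite[Problem 1.9]{AMW} affirmatively. Its hypothesis cannot be dropped, since \cite[Example 1.7]{AMW} and \cite[Theorem 2]{AMS} exhibit bounded drifts with singular removal measures. I know of no earlier quantitative condition on $\eps_N$ for either particle system.

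We borrow from \cite{AMW} the comparison with a system without removals, and the use of mollification and monotonicity for uniqueness. We use monotonicity in $L^1$ instead of $L^2$, in the spirit of complete accretivity \cite{BC}. An $L^1$ contraction for a different obstacle problem with a mass constraint appears in \cite{LNRV}. Bounding a selection model from both sides by simpler evolutions recalls the barrier method for the $N$-BBM \cite{DFPS}. The inequality in Theorem \ref{th3} is of Lewy--Stampacchia type \cite{LS}. The dependence on tie breaking is related to the classical fact that Poisson maxima concentrate on at most two values \cite{And,Kim}.

\subsection{Sketch of the proof}
When $\rho$ is bounded, an occupation number says little about the local density. Extreme occupation numbers say much more. Heuristically, a region of density $a$ and unit volume contains about
\begin{equation}\label{mk}
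m_k(a)=\eps^{-d}e^{-a\rho}\frac{(a\rho)^k}{k!}
\end{equation}
sites with $k$ particles, and such a site lasts for a time of order $\eps^2$. These sites can absorb removals at rate $N$ when $m_k(a)$ exceeds
\begin{equation}\label{Theta}
\Theta=1+N\eps^2 .
\end{equation}
Changing $a$ changes $m_k(a)$ by a factor exponential in $k$. Hence removals favor the highest density when the critical level $k$ diverges, which is condition \eqref{B}. On the other hand, $m_k/m_{k+1}$ is of order $k/\rho$. If this ratio is also exponential in $k$, then regions of different densities tie for the maximum, and an ordering rule can divert the removals. Condition \eqref{A} excludes this.

Section \ref{sec2} collects kernel estimates and proves tightness. It also introduces a marked subpopulation, whose members are removed only when there is no alternative. Section \ref{sec3} turns the heuristic into two estimates, and shows that marked particles are spared wherever their density is below the maximal density of the whole population. In Section \ref{sec4} this traps every limit between a solution of the linear equation and $\theta$ times that solution, locally in time, with $\theta$ close to $1$. Continuity of the limit follows, with no estimate on a prelimit modulus of continuity. Section \ref{sec5} proves uniqueness and Theorems \ref{th1} and \ref{th3}. Section \ref{sec6} proves Theorem \ref{th2}.

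\subsection{Examples and open problems}

\begin{example}
Take the data of Theorem \ref{th2}. If $\eps_N=N^{-\alpha}$, then under either rule the system converges to the solution of \eqref{pde} exactly when $\alpha\le1/d$. If $\rho_N=\exp(-(\log N)^{2/3})$, it converges to that solution under the uniform rule, but not under the lexicographic rule.
\end{example}

We do not identify the limit beyond the thresholds.

\begin{problem}
Describe the limit when the relevant condition fails. For the uniform rule and a bounded critical level $k$, formula \eqref{mk} suggests the removal term $u^k/\int u^k$.
\end{problem}

\begin{problem}
Find the corresponding thresholds for the Brownian model of \cite{AMS}.
\end{problem}

\section{Kernel estimates and tightness}\label{sec2}

Assumptions \ref{as1} and \ref{as2} are in force from now on. The letters $c,C$ denote positive constants that do not depend on $N$. Sums over a subset of $\R^d$ run over its grid points, and $|G|$ is the volume of $G$.

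Let $P^\eps_t(x,y)$ be the transition probabilities of one walk, and set $p^\eps_t=\eps^{-d}P^\eps_t$. Define
\[
V^\eps_t\ph(x)=e^t\sum_yP^\eps_t(x,y)\ph(y),\qquad Q^\eps_t\mu(y)=e^t\int p^\eps_t(x,y)\mu(dx).
\]
The operators $V_t$ and $Q_t$ are defined in the same way from the density $p$ of the next lemma. We identify absolutely continuous measures with their densities.

\begin{lemma}\label{lem:ker}
Fix $T>1$.

(i) For $t\le T$ one has $P^\eps_t(x,y)\le C\min\{1,(\eps^2/t)^{d/2}\}$ and $\sum_yP^\eps_t(x,y)|y-x|^2\le Ct$.

(ii) The equation $\pl_tp=\calL^*p$ started from $\del_x$ has a unique weak solution $p_t(x,\cdot)$ among probability densities. On $[1/T,T]\times\R^{2d}$, the function $p$ is bounded and uniformly continuous, and tends to $0$ as $|x-y|\to\iy$. Moreover, $p^\eps_t(x,y)-p_t(x,y)\to0$ uniformly over $t\in[1/T,T]$ and grid points with $|x|\wedge|y|\le T$.

(iii) For a bounded density $f$ and $t\le1$, one has $|Q_tf|_\iy\le(1+C\sqrt t)|f|_\iy$. If also $f\in C_0$, then $Q_tf\to f$ uniformly as $t\to0$.

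(iv) For a measurable family of probability densities $\xi_t=u_t$, $t>0$, and $\beta\in\calM^{(1)}$, equation \eqref{weak} is equivalent to
\begin{equation}\label{mild}
\xi_t=Q_{t-s}\xi_s-\int_s^tQ_{t-r}\beta_r\,dr,\qquad 0\le s<t .
\end{equation}
\end{lemma}

\begin{proof}
We use Gronwall's lemma with the kernel $(t-r)^{-1/2}$ \cite[Lemma 7.1.1]{Hen} several times. First note a uniqueness statement. Suppose that $|w_t|_1$ is locally bounded and $w$ solves $\pl_tw=\calL^*w+\lambda w$ weakly with zero initial condition, where $\lambda$ is a constant. Testing against the backward heat flow gives
\[
|w_t|_1\le C\int_0^t(1+(t-r)^{-1/2})|w_r|_1\,dr,
\]
so $w=0$.

(i) The moment bound holds because the walk has bounded drift and its predictable quadratic variation grows at a bounded rate.

Give each site mass $\eps^d$, and let $\nabla_vf(x)=\eps^{-1}(f(x+\eps v)-f(x))$. The density $H^\eps_t$ of the symmetric walk satisfies the standard bounds
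\[
|\nabla^jH^\eps_t|_1\le Ct^{-j/2},\qquad |\nabla^jH^\eps_t|_\iy\le Ct^{-(d+j)/2},\qquad j=0,1,2 .
\]
Duhamel's formula reads
\begin{equation}\label{duh}
p^\eps_t(x,y)=H^\eps_t(x-y)+\sum_v\int_0^t\eps^d\sum_zp^\eps_r(x,z)\,q_{\eps,v}(z)\,\nabla_vH^\eps_{t-r}(z-y)\,dr .
\end{equation}
Split the integral at $t/2$. Use $|p^\eps_r(x,\cdot)|_1=1$ in the first half and the $L^1$ bound on $\nabla H^\eps$ in the second. The finite quantity $M=\sup_{t\le t_0}t^{d/2}|p^\eps_t|_\iy$ then satisfies $M\le C+C\sqrt{t_0}M$ for $t_0\le1$. Hence $M\le C$ for small $t_0$. Since $|p^\eps_t|_\iy$ is nonincreasing in $t$, (i) follows.

(ii) Let $t\in[1/T,T]$. The same splitting, together with
\[
|\nabla H^\eps_r(\cdot+z)-\nabla H^\eps_r|_1\le C\min\{r^{-1/2},|z|/r\}\le C|z|^{1/2}r^{-3/4},
\]
shows that $p^\eps$ is $\frac12$-H\"older in $y$. Next, \eqref{duh} and Gronwall's lemma give $|p^\eps_r(x,\cdot)-p^\eps_r(x',\cdot)|_1\le C|x-x'|r^{-1/2}$. By Chapman--Kolmogorov and (i), $p^\eps$ is therefore Lipschitz in $x$, and then $\frac12$-H\"older in $t$. All these bounds are uniform in $\eps$. Continuity in $y$ and the moment bound give uniform decay as $|x-y|\to\iy$.

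Thus $p^\eps$ has locally uniform limits along subsequences, and these are probability densities in $y$. For $\ph\in C_c^\iy$ we have $\calL_\eps\ph=\Delta\ph+b_\eps\cdot\nabla\ph+O(\eps)$. Locally uniform convergence of $p^\eps$ and weak-$*$ convergence of $b_\eps$ allow us to pass to the limit in the forward equation; times $r\le\del$ contribute $O(\del)$. The uniqueness statement identifies the limit.

(iii) Let $H_t$ be the heat kernel on $\R^d$. The equation
\begin{equation}\label{duh2}
f_t=H_t*f-\int_0^t\nabla\cdot\big(H_{t-r}*(bf_r)\big)dr
\end{equation}
can be solved by iteration in $L^1\cap L^\iy$, and $f_t=e^{-t}Q_tf$ by uniqueness. The integral term has supremum norm at most $C\sqrt t\,|f|_\iy$.

(iv) The right side of \eqref{mild} with $s=0$ satisfies \eqref{weak}. Apply the uniqueness statement and the semigroup property.
\end{proof}

We next define the marking. Fix $s\ge0$ and $\theta\in(0,1]$. At time $s$, mark each particle independently with probability $\theta$. Children inherit the mark. When a site is selected for a removal, remove an unmarked particle if the site contains one. None of this affects $\eta$. For $t\ge s$, let $\zeta_t(x)$ count the marked particles at $x$. Marked particles are removed with intensity $N\gamma^N$, where
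\[
\gamma^N(dx,dt)=1_{\{t>s,\ \zeta_t(x)=\eta_t(x)\}}\,\beta^N(dx,dt).
\]
If removed particles are allowed to go on moving and branching, we obtain a system $\bar\zeta\ge\zeta$ of independent branching random walks. Let $\calF_s$ be the history up to time $s$, excluding the marks. Then
\[
\E[\bar\zeta_t(x)\mid\calF_s]=\theta\rho\,Q^\eps_{t-s}\xi^N_s(x).
\]

\begin{lemma}\label{lem:tight}
For any $\eps_N\to0$ and any tie breaking rule, $(\xi^N,\beta^N,\gamma^N)$ is tight. Every limit $(\xi,\beta,\gamma)$ a.s.\ has a continuous first component, and satisfies \eqref{mild}, $\gamma\le\beta$, and
\begin{equation}\label{marked}
\xi_t\ge\theta Q_{t-s}\xi_s-\int_s^tQ_{t-r}\gamma_r\,dr,\qquad t>s .
\end{equation}
\end{lemma}

\begin{proof}
For $\ph\in C^2_b$,
\[
\lan\ph,\xi^N_t\ran=\lan\ph,\xi^N_0\ran+\int_0^t\big[\lan\calL_\eps\ph+\ph,\xi^N_r\ran-\lan\ph,\beta^N_r\ran\big]dr+M_t .
\]
Here $|\calL_\eps\ph|\le C(|\nabla\ph|_\iy+|\nabla^2\ph|_\iy)$, and the martingale satisfies $\E M_t^2\le C_\ph t/N$. Hence $\lan\ph,\xi^N\ran$ is $C$-tight. Let $\ph_R=\ph(\cdot/R)$, where $0\le\ph\le1$ vanishes near $0$ and equals $1$ outside the unit ball. Gronwall's lemma gives
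\[
\sup_{t\le T}\Big[\lan\ph_R,\xi^N_t\ran+\int_0^t\lan\ph_R,\beta^N_r\ran dr\Big]\le e^T\Big[\lan\ph_R,\xi^N_0\ran+\frac{CT}R+\sup_{t\le T}|M_t|\Big].
\]
This is compact containment, and tightness follows.

Now let $\ph\in C_c$, and apply Dynkin's formula to $r\mapsto\lan V^\eps_{t-r}\ph,\zeta_r\ran$:
\[
N^{-1}\lan\ph,\zeta_t\ran=\theta\lan V^\eps_{t-s}\ph,\xi^N_s\ran-\int_s^t\lan V^\eps_{t-r}\ph,\gamma^N_r\ran dr+e_N .
\]
We claim that $\E e_N^2\le C|\ph|_\iy^2/N$. This is clear for the contributions of the marking, the births and the removals. For the jumps, use $\zeta\le\bar\zeta$ and the identity
\[
\int_s^tP^\eps_{r-s}\Xi(P^\eps_{t-r}\ph)\,dr=P^\eps_{t-s}\ph^2-(P^\eps_{t-s}\ph)^2,\qquad \Xi(f)=\calL_\eps f^2-2f\calL_\eps f .
\]
By Lemma \ref{lem:ker}(ii) we may pass to the limit; times $r>t-\del$ contribute $O(\del)$. Since $\zeta\le\eta$, we get \eqref{marked}. Taking $\theta=1$, so that $\zeta=\eta$, gives \eqref{mild}. Both relations extend from rational to all times by continuity.
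\end{proof}

\section{Estimates on occupation numbers}\label{sec3}

Fix $s$ and $\theta$ as above, times $s<t_1<t_2\le T$, an open ball $G$ and an open cube $D$. Consider the events
\begin{align*}
\sU(a)&=\{\theta Q^\eps_{t-s}\xi^N_s(x)\le a\text{ for all } t\in[t_1,t_2]\text{ and all sites $x$ within distance $\eps$ of } G\},\\
\sL(a)&=\{\xi^N_t(D)\ge a|D|\text{ for all }t\in[t_1,t_2]\}.
\end{align*}
Note that $\sU(a)\in\calF_s$. The removal of marked particles from $G$ at levels $k$ and above is measured by
\[
\Gamma_k=\int_{t_1}^{t_2}1_{\{K_t\ge k\}}\gamma^N_t(G)\,dt .
\]
In particular, $\Gamma_1=\gamma^N(G\times[t_1,t_2])$. Recall $m_k(a)$ and $\Theta$ from \eqref{mk} and \eqref{Theta}. Let $g$ equal $\eps$, $\eps^2\log(1/\eps)$ or $\eps^2$ according as $d=1$, $d=2$ or $d\ge3$. By Lemma \ref{lem:ker}(i), $\int_0^T|P^\eps_r|_\iy dr\le Cg$.

We record three inequalities, writing $\E_s=\E[\,\cdot\mid\calF_s]$ and $\PP_s$ for the corresponding probability. A marked particle can be removed from $x$ at level $k$ or above only when $\zeta_t(x)\ge k$. Therefore
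\begin{equation}\label{G1}
\E_s\Gamma_k\le\sum_{x\in G}\int_{t_1}^{t_2}\PP_s(\bar\zeta_t(x)\ge k)\,dt .
\end{equation}
Each such removal lowers $(\zeta_t(x)-k+1)^+$ by one. This quantity increases only through a jump to $x$ or a birth at $x$ that occurs while $\zeta_t(x)\ge k-1$. Hence, for small $\eps$,
\begin{equation}\label{G2}
\begin{split}
N\E_s\Gamma_k\le\sum_{x\in G}\E_s\Big[&(\bar\zeta_{t_1}(x)-k+1)^+\\
&+\int_{t_1}^{t_2}\Big(\bar\zeta_t(x)+2\eps^{-2}\sum_{|y-x|=\eps}\bar\zeta_t(y)\Big)1_{\{\bar\zeta_t(x)\ge k-1\}}dt\Big].
\end{split}
\end{equation}
Finally, there is a constant $C_T$ such that, if $f\ge0$ and $C_Tg\sum_yf(y)<1$, then
\begin{equation}\label{gf}
\E_s\prod_y(1+f(y))^{\bar\zeta_t(y)}\le\exp\bigg(\frac{\theta\rho\sum_yf(y)Q^\eps_{t-s}\xi^N_s(y)}{1-C_Tg\sum_yf(y)}\bigg),\qquad s<t\le T.
\end{equation}
To prove \eqref{gf}, let $1+w_r(x)$ be the expected product for the family, at age $r$, of one particle started at $x$. Conditioning on the first branching shows that $w$ is the minimal nonnegative solution of $\pl_rw=\calL_\eps w+w+w^2$, $w_0=f$. The function $V^\eps_rf/(1-\int_0^r|V^\eps_{r'}f|_\iy dr')$ is a supersolution, so it dominates $w$. The integral in it is at most $C_Tg\sum_y f(y)$. Now use the independence of the families and $1+\theta w\le e^{\theta w}$.

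\begin{lemma}\label{lem:up}
Let $a,c_0>0$, and let the integers $k=k_N\ge(1+c_0)a\rho$ satisfy $k^2g/\rho\to0$. Then for large $N$, on $\sU(a)$,
\begin{align}
\PP_s(\bar\zeta_t(x)\ge k)&\le C\sqrt k\,\eps^dm_k(a),\qquad x\in G,\ t\in[t_1,t_2],\label{up1}\\
\E_s\Gamma_k&\le Ck^2|G|(t_2-t_1)\,m_k(a)/\Theta,\label{up2}
\end{align}
where $C$ depends only on $a$, $c_0$ and $d$.
\end{lemma}

\begin{proof}
Let $z=k/(a\rho)\ge1+c_0$, and let $y$ be a neighbor of $x\in G$. Apply \eqref{gf} with $f=(z-1)1_{\{x\}}+\rho^{-1}1_{\{y\}}$. Since $kg\sum f\to0$, the exponent is at most $k-a\rho+a+o(1)$. By Stirling's formula,
\[
\E_s\big[z^{\bar\zeta_t(x)}(1+\rho^{-1})^{\bar\zeta_t(y)}\big]\le Ce^{k-a\rho}\le C\sqrt k\,z^k\eps^dm_k(a).
\]
This gives \eqref{up1}. For integers $j\ge0$ we have
\[
(j-k+1)^+\le Cz^{j-k},\qquad j1_{\{j\ge k-1\}}\le Ckz^{j-k+1},\qquad j\le\rho(1+\rho^{-1})^j,
\]
and $1_{\{j\ge k-1\}}\le z^{j-k+1}$. Also $\rho z=k/a$, and $z\le\eps^{-2}$ for large $N$ because $zg\to0$. Thus \eqref{G2} yields
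\[
N\E_s\Gamma_k\le Ck^{3/2}|G|\,m_k(a)\big(1+\eps^{-2}(t_2-t_1)\big).
\]
On the other hand, \eqref{G1} and \eqref{up1} yield $\E_s\Gamma_k\le C\sqrt k|G|(t_2-t_1)m_k(a)$. The smaller of the two bounds implies \eqref{up2}.
\end{proof}

The matching lower bound assumes nothing about the microscopic arrangement of the particles, or about the tie breaking rule.

\begin{lemma}\label{lem:low}
Let $0<a<a'$ and $\del>0$, and let $D'$ be a neighborhood of the closure of $D$. There is $c>0$, independent of $t_1$ and $t_2$, with the following property. Suppose that the integers $k=k_N\ge a\rho$ satisfy
\[
k/N\to0,\qquad e^{-\del k}m_k(a)/(k^2\Theta)\to\iy .
\]
Then for every $t\in(t_1,t_2)$,
\[
\PP\Big(\sL(a'),\ \sum_{x\in D'}\lfloor\eta_t(x)/k\rfloor<c\,e^{-\del k}m_k(a)\Big)\to0 .
\]
\end{lemma}

\begin{proof}
The case $k=1$ is immediate from $m_1(a)\le aN$, so let $k\ge2$. Fix $a<a_1<a_2<a'$. We will choose a small constant $\kappa$, and then a large constant $J$. Put
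\[
\ell=\lceil(Jk/\rho)^{1/d}\rceil,\qquad n=\lceil a_2\rho\ell^d\rceil,\qquad \tau=(\kappa\eps\ell)^2 .
\]
Since $k/\rho\ge a$, for large $J$ we have $Jk\le\rho\ell^d\le2^dJk$ and $n\le2a_2\rho\ell^d\le Ck$. Moreover, $\eps\ell\le C(k/N)^{1/d}\to0$. We condition on the history up to time $t-\tau$, and work on the event $\xi^N_{t-\tau}(D)\ge a'|D|$. For large $N$ this event contains $\sL(a')$.

Step 1: Groups. Tile the grid by boxes of $\ell^d$ sites, and consider the boxes that meet $D$. Those with fewer than $n$ particles contain at most $(a_2+o(1))|D|N$ particles altogether. The others therefore contain at least $cN$ particles. Since $\lfloor j/n\rfloor\ge j/(2n)$ for $j\ge n$, we can form at least $cN/n$ disjoint groups of $n$ particles, each group lying in one box.

Follow these particles until time $t$, ignoring their children and letting them continue to walk after removal. Their paths are independent random walks.

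Step 2: One group. Consider a group in a box $B$, and let $B^+$ be the set of sites within distance $\sqrt\kappa\,\eps\ell$ of $B$. Then $B^+\subset D'$ for large $N$, and $\#B^+\le(1+2\sqrt\kappa)^d\ell^d$. By Lemma \ref{lem:ker}(i), each member is in $B^+$ at time $t$ with probability at least $1-C\kappa$. It is at any given site with probability at most $\bar p=C(\kappa\ell)^{-d}$.

Let $S(x)$ be the number of members at $x$ at time $t$, and let $\lambda(x)$ be its mean. Choose $\kappa$ so small that $\sum_{B^+}\lambda(x)\ge a_1\rho\,\#B^+$. Since $\lambda(x)\le n\bar p\le C\kappa^{-d}\rho$, at least $c\ell^d$ sites of $B^+$ satisfy $\lambda(x)\ge a\rho$.

At such a site, $S(x)$ dominates a sum of independent Bernoulli variables whose parameters $p_i\le\bar p$ add up to $a\rho$. Note that $k\bar p/\rho$ and $\bar p$ are both at most $C\kappa^{-d}/J$. Summing over ordered $k$-tuples of distinct indices,
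\begin{align*}
\PP(S(x)\ge k)&\ge\frac1{k!}\sum p_{i_1}\cdots p_{i_k}\prod_i(1-p_i)\\
&\ge\frac{(a\rho-k\bar p)^k}{k!}e^{-a\rho/(1-\bar p)}\ge e^{-\del k}\eps^dm_k(a).
\end{align*}
The last inequality holds once $J$ is large, because $a\rho\le k$.

Step 3: All groups. Call a pair consisting of a group and a site $x$ of its set $B^+$ a \emph{cluster} if $S(x)\ge k$. Let $Y$ be the number of clusters. By Steps 1 and 2,
\[
\E Y\ge c\,\frac Nn\,\ell^de^{-\del k}\eps^dm_k(a)\ge c\,e^{-\del k}m_k(a).
\]
Let $Y_i$ be the same count with particle $i$ deleted. Then $Y-Y_i\in\{0,1\}$ and $\sum_i(Y-Y_i)\le kY$. The Efron--Stein inequality \cite[Section 3.1]{BLM} gives
\[
\operatorname{Var}Y\le\sum_i\E(Y-Y_i)^2\le k\,\E Y .
\]
As $\E Y/k\to\iy$, we have $Y\ge\frac12\E Y$ with probability tending to $1$.

Step 4: Removals. Let $Z$ be the number of clusters that contain a particle removed during $(t-\tau,t]$. Since $k\ge2$, that particle shares its position at time $t$ with another member of its group. For a particle removed at time $t-r$, the Markov property and Lemma \ref{lem:ker}(i) bound the conditional probability of this by $\min\{1,Cn(\eps^2/r)^{d/2}\}$. Removals occur at rate $N$, so
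\[
\E Z\le N\int_0^\tau\min\{1,Cn(\eps^2/r)^{d/2}\}\,dr .
\]
For $d\le2$ this is at most $N\tau\le CN(k/N)^{2/d}\le Ck^2$. For $d\ge3$ it is at most $CN\eps^2n^{2/d}$. Thus $\E Z\le Ck^2\Theta=o(\E Y)$, and $Y-Z\ge\frac14\E Y$ with probability tending to $1$.

The remaining $Y-Z$ clusters are disjoint sets of at least $k$ living particles, each located at a single site of $D'$. Hence $\sum_{D'}\lfloor\eta_t(x)/k\rfloor\ge Y-Z$.
\end{proof}

We now combine the two estimates.

\begin{proposition}\label{prop:key}
Under the hypotheses of Theorem \ref{th1}(b), for all $0<a_-<a_+$,
\[
\Gamma_1\,1_{\sU(a_-)\cap\sL(a_+)}\to0\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}
Fix $a\in(a_-,a_+)$. It suffices to argue along subsequences, so we may assume that $\rho/\log(1/\eps)$ either tends to infinity or is bounded.

Step 1: The case $\rho/\log(1/\eps)\to\iy$. On $\sL(a_+)$, the pigeonhole principle gives $K_t\ge a\rho$ on $[t_1,t_2]$ for large $N$. Hence $\Gamma_1=\Gamma_{\lceil a\rho\rceil}$. On $\sU(a_-)$, inequality \eqref{gf} with $f=(a/a_--1)1_{\{x\}}$ gives
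\[
\PP_s(\bar\zeta_t(x)\ge a\rho)\le\exp\big(-\rho[a\log(a/a_-)-(a-a_-)+o(1)]\big)\le e^{-c\rho}.
\]
By \eqref{G1}, $\E_s\Gamma_{\lceil a\rho\rceil}\le C\eps^{-d}e^{-c\rho}\to0$.

Step 2: The critical level. From now on $\rho\le C\log(1/\eps)$. Since \eqref{B} holds in both cases of the theorem, $\log N\sim d\log(1/\eps)$ and $\rho=\eps^{o(1)}$. Also $\eps^d\le\eps^d\Theta\le\eps^{1/2}$ for large $N$. Let $k$ be the largest integer with $m_k(a)\ge\Theta$. We claim that, for some $c_0>0$,
\begin{equation}\label{level}
k\to\iy,\qquad (1+c_0)a\rho\le k\le C\log(1/\eps),
\end{equation}
and that $\log^+(1/\rho)=o(k)$ under \eqref{A}.

The upper bound holds because $\eps^dm_j(a)\le e^{-j}$ for $j\ge e^2a\rho$. For the other claims we may assume that $\rho\to\iy$ or that $\rho$ is bounded. In the first case, let $j=\lceil(1+c_0)a\rho\rceil$ with $c_0$ small. Stirling's formula gives $\eps^dm_j(a)\ge e^{-c_0^2a\rho}\ge\eps^{1/2}$, so $k\ge j$. In the second case,
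\[
-\log(\eps^dm_j(a))\le C+j\log j+j\log^+(1/(a\rho)).
\]
The right side is $o(\log(1/\eps))$ for every fixed $j$. Under \eqref{A} the same is true for $j=\lceil\sqrt{\log N}\rceil$. This proves the claims. In particular, $k^2g/\rho\to0$ and $k/N\to0$.

The derivative of $\log m_j(a)$ with respect to $\log a$ is $j-a\rho$. Fix $a_2\in(a,a_+)$ with $a_2\le(1+c_0/2)a$. By \eqref{level}, there is $\del>0$ such that
\begin{equation}\label{gap}
m_k(a_2)\ge e^{2\del k}m_k(a),\qquad m_j(a_-)\le e^{-2\del k}m_j(a)\quad\text{for }j=k,k+1 .
\end{equation}

Step 3: Levels other than $k$. Let $W_t=\sum_x\lfloor\eta_t(x)/k\rfloor$. Call $t$ \emph{good} if $W_t\ge ce^{\del k}m_k(a)$. By \eqref{gap}, Lemma \ref{lem:low} applies to the pair $a_2<a_+$. With $c$ taken from that lemma, the Lebesgue measure of the times in $[t_1,t_2]$ that are not good tends to $0$ in probability on $\sL(a_+)$. At good times $K_t\ge k$. Hence $\Gamma_1-\Gamma_k\to0$ in probability on $\sL(a_+)$.

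Since $m_{k+1}(a)<\Theta$, inequalities \eqref{up2} and \eqref{gap} give $\E_s\Gamma_{k+1}\le Ck^2e^{-2\del k}\to0$ on $\sU(a_-)$.

Step 4: Level $k$. Suppose \eqref{A} holds. Then
\[
m_k(a)=\frac{k+1}{a\rho}\,m_{k+1}(a)\le e^{o(k)}\Theta .
\]
So \eqref{up2} and \eqref{gap} also give $\E_s\Gamma_k\to0$ on $\sU(a_-)$, whatever the rule.

Suppose instead that the rule is uniform. When $K_t=k$, the number of maximizers is $W_t$. At a good time with $K_t=k$ we therefore have
\[
\gamma^N_t(G)\le\frac{\#\{x\in G:\bar\zeta_t(x)\ge k\}}{ce^{\del k}m_k(a)} .
\]
By \eqref{up1}, on $\sU(a_-)$ the conditional expectation of the right side is at most $C\sqrt k\,e^{-\del k}$, which tends to $0$.
\end{proof}

\section{From particle system to PDE}\label{sec4}

\begin{proposition}\label{prop:lim}
Under the hypotheses of Theorem \ref{th1}(b), every subsequential limit $(\xi,\beta)$ of $(\xi^N,\beta^N)$ is a.s.\ a solution of \eqref{pde} with the continuity properties stated in Theorem \ref{th1}(a).
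\end{proposition}

\begin{proof}
By \eqref{mild}, $\xi_t\le Q_{t-s}\xi_s$ for $s<t$. In particular, $\xi_t$ has a bounded density for $t>0$. Its essential supremum is
\[
h(t)=\sup_D\xi_t(D)/|D|>0,
\]
the supremum being over open cubes with rational vertices. Since $\xi$ is weakly continuous, $h$ is lower semicontinuous. By Lemma \ref{lem:ker}(iii),
\begin{equation}\label{hup}
h(t)\le|Q_{t-s}\xi_s|_\iy\le(1+C\sqrt{t-s})\,h(s),\qquad 0<t-s\le1 .
\end{equation}

Step 1: Consequences of the marking. Fix rational $s\ge0$ and $\theta\in(0,1]$. Pass to a further subsequence and a Skorohod representation in which $(\xi^N,\beta^N,\gamma^N)\to(\xi,\beta,\gamma)$ a.s. We claim that a.s.
\begin{equation}\label{gam0}
\gamma\big(\{(x,t):t>s,\ \theta Q_{t-s}\xi_s(x)<h(t)\}\big)=0 .
\end{equation}
Every point of this set has a neighborhood $G\times(t_1,t_2)$, with $t_1>s$, for which there are $D$ and $a_-<a_+$ such that
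\[
\theta Q_{t-s}\xi_s(x)<a_-\quad\text{and}\quad\xi_t(D)>a_+|D|\qquad\text{for all }(x,t)\in\bar G\times[t_1,t_2].
\]
All these parameters can be taken from a fixed countable family. When these strict inequalities hold, $\sU(a_-)\cap\sL(a_+)$ occurs for all large $N$. This follows from Lemma \ref{lem:ker}(ii) and the locally uniform convergence of $\xi^N$. Proposition \ref{prop:key} then gives $\gamma(G\times(t_1,t_2))=0$, which proves \eqref{gam0}.

For $\theta=1$ we have $\gamma=\beta$ after time $s$. For general $\theta$ we combine \eqref{gam0} with \eqref{marked}. Thus a.s., for all rational $s$ and $\theta$ and all $t>s$,
\begin{gather}
\beta\big(\{(x,r):r>s,\ Q_{r-s}\xi_s(x)<h(r)\}\big)=0,\label{K1}\\
\theta|Q_{r-s}\xi_s|_\iy<h(r)\ \text{ for all }r\in(s,t)\quad\Longrightarrow\quad\xi_t\ge\theta Q_{t-s}\xi_s .\label{K2}
\end{gather}
The rest of the argument is deterministic.

Step 2: Continuity of $h$. Fix $t_0>0$. By \eqref{hup}, $\limsup_{t\uparrow t_0}h(t)\le\liminf_{s\uparrow t_0}h(s)$. So $h(t_0-)$ exists, and it is finite and at least $h(t_0)>0$.

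Let $\theta<1$ be rational. If the rational $s<t_0$ is close enough to $t_0$, then \eqref{hup} shows that the premise of \eqref{K2} holds with $t=t_0$. Hence $h(t_0)\ge\theta|Q_{t_0-s}\xi_s|_\iy$. By Lemma \ref{lem:ker}(ii), the map $t\mapsto Q_{t-s}\xi_s$ is continuous from $(s,\iy)$ to $C_0$. Therefore
\[
\limsup_{t\to t_0}h(t)\le|Q_{t_0-s}\xi_s|_\iy\le h(t_0)/\theta .
\]
Letting $\theta\uparrow1$ and using lower semicontinuity shows that $h$ is continuous.

Step 3: Continuity of the density. We can now apply \eqref{K2} on both sides of $t_0$. For each rational $\theta<1$ there is a rational $s<t_0$ such that
\begin{equation}\label{sand}
\theta Q_{t-s}\xi_s\le\xi_t\le Q_{t-s}\xi_s\qquad\text{for all $t$ near }t_0 .
\end{equation}
The outer terms differ by at most $(\theta^{-1}-1)h(t)$. Hence $\xi_t$ has a density $u_t\in C_0$, and $t\mapsto u_t$ is continuous in $C_0$.

If $\xi_0$ has a density $u_0\in C_0$, then \eqref{hup} holds for $s=0$. With lower semicontinuity, this makes $h$ continuous at $0$. So \eqref{sand} holds with $s=0$ for small $t$, and Lemma \ref{lem:ker}(iii) gives $u_t\to u_0$ uniformly.

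Step 4: The constraint. Suppose that $u(x,t_0)<h(t_0)$. Taking $\theta$ close to $1$ in \eqref{sand}, we find a rational $s<t_0$ with $Q_{t_0-s}\xi_s(x)<h(t_0)$. Thus $\{u<h\}$ is covered by the countably many null sets in \eqref{K1}. Finally, \eqref{weak} follows from \eqref{mild}.
\end{proof}

\section{PDE uniqueness and flat tops}\label{sec5}

\begin{proposition}\label{prop:uni}
Let $(u,\beta)$ and $(\tilde u,\tilde\beta)$ solve \eqref{pde}, starting from $\xi_0$ and $\tilde\xi_0$. Then, with $\|\cdot\|$ the total variation norm,
\[
|u_t-\tilde u_t|_1\le e^t\|\xi_0-\tilde\xi_0\|,\qquad t>0 .
\]
\end{proposition}

\begin{proof}
Let $w=u-\tilde u$ and $0<s<t$. By \eqref{mild}, $u_r\le Q_r\xi_0$ and $\tilde u_r\le Q_r\tilde\xi_0$. Hence $w_r$ is bounded in $L^1\cap L^\iy$ for $r\in[s,t]$. Let a superscript $\del$ denote convolution in space with a symmetric mollifier. By \eqref{weak},
\[
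\pl_rw^\del=\Delta w^\del-\nabla\cdot(bw)^\del+w^\del+(\tilde\beta_r-\beta_r)^\del .
\]
For $\alpha>0$ let $\Phi(z)=\sqrt{z^2+\alpha^2}-\alpha$. Multiply the equation by $\Phi'(w^\del)$ and integrate by parts. Using $|\Phi'|\le1$, $\Phi''\ge0$ and $-|X|^2+X\cdot Y\le|Y|^2/4$, we get
\[
\frac d{dr}\int\Phi(w^\del_r)\le\frac14\int\Phi''(w_r^\del)|(bw_r)^\del|^2+|w_r|_1+\lan\Phi'(w_r^\del)^\del,\tilde\beta_r-\beta_r\ran .
\]
Integrate over $[s,t]$ and let $\del\to0$. We have $(bw_r)^\del\to bw_r$ in $L^2$. Since $w$ is continuous, $\Phi''(w^\del)\to\Phi''(w)$ and $\Phi'(w^\del)^\del\to\Phi'(w)$, boundedly and at every point.

For a.e.\ $r$, the constraint implies that $w_r\ge h(r)-\tilde h(r)$ holds $\beta_r$-a.e., and that $w_r\le h(r)-\tilde h(r)$ holds $\tilde\beta_r$-a.e. Both are probability measures and $\Phi'$ is increasing, so $\lan\Phi'(w_r),\tilde\beta_r-\beta_r\ran\le0$. Therefore
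\[
\int\Phi(w_t)\le\int\Phi(w_s)+\int_s^t\Big[\frac{|b|_\iy^2}4\int\Phi''(w_r)w_r^2+|w_r|_1\Big]dr .
\]
Now $\Phi''(z)z^2\le|z|$, and $\Phi''(z)z^2\to0$ as $\alpha\to0$. Dominated convergence and Gronwall's lemma give $|w_t|_1\le e^{t-s}|w_s|_1$.

Finally, $|Q_s\xi_0-u_s|_1=e^s-1$, and similarly for $\tilde u$. Thus $|w_s|_1\le e^s\|\xi_0-\tilde\xi_0\|+2(e^s-1)$. Let $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Proposition \ref{prop:uni} shows that $u$ is unique, and \eqref{weak} then determines $\beta$. For existence and continuity, apply Lemma \ref{lem:tight} and Proposition \ref{prop:lim} to one particular system. Take $\eps_N=N^{-1/d}$, the rates described after Assumption \ref{as1}, and initial positions obtained by rounding independent samples from $\xi_0$ to the grid. Part (b) follows from tightness, Proposition \ref{prop:lim} and uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
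For a bounded density $f$ we have $|Q_tf|_\iy\le e^{(1+C_2)t}|f|_\iy$. For smooth $b$ this is the maximum principle. Mollifying $b$ preserves the bound on the divergence, and the corresponding solutions of \eqref{duh2} converge in $L^1$ by Gronwall's lemma. This gives the general case. By the first inequality in \eqref{hup}, $F(t)=e^{-(1+C_2)t}h(t)$ is nonincreasing.

For $0<s<r<t$,
\[
|Q_{r-s}u_s|_\iy\le h(r)F(s)/F(r)\le h(r)F(s)/F(t).
\]
The solution is a limit of particle systems, so it satisfies \eqref{K2}. Hence $u_t\ge(F(t)/F(s))Q_{t-s}u_s$ for rational $s$, and for all $s>0$ by continuity. By \eqref{mild}, for $0\le\ph\in C_c$,
\[
\int_s^t\lan V_{t-r}\ph,\beta_r\ran dr\le\Big(1-\frac{F(t)}{F(s)}\Big)\lan V_{t-s}\ph,u_s\ran .
\]
Divide by $t-s$ and let $t\downarrow s$, noting that $V_r\ph\to\ph$ uniformly as $r\to0$. For a.e.\ $s$, Lebesgue's differentiation theorem gives
\[
\lan\ph,\beta_s\ran\le-\frac{F'(s)}{F(s)}\lan\ph,u_s\ran
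\]
simultaneously for a countable dense family of $\ph$. Since $\beta_s$ is a probability measure carried by $\{u_s=h(s)\}$, the theorem follows.
\end{proof}

\section{Necessity of the conditions}\label{sec6}

\begin{proof}[Proof of Theorem \ref{th2}]
Equation \eqref{weak} determines $\beta$ from $\xi$. So, by Lemma \ref{lem:tight}, we also have $\beta^N\to\beta$ in probability. We use the notation of Section \ref{sec3} with $s=0$ and $\theta=1$, so that $\zeta=\eta$ and $\gamma^N=\beta^N$. Put $h_0=\pi^{-d/2}<1$.

The sets and times will be chosen in the following order. Given $a'<h_0$, choose a cube $D$ with $u_0>a'$ on its closure, and a neighborhood $D'\subset\{x_1<-c\}$ of that closure, for some $c>0$. Next choose a small ball $G$ centered at $0$, lying in $\{x_1>-c\}$. Finally choose $0<t_1<t_2<1/4$ small.

We have $u_t\to u_0$ uniformly as $t\to0$, and $u_0$ has its only maximum at $0$. Thus the maximizers of $u_t$ lie in $G$ for $t\le t_2$, and
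\begin{equation}\label{contra}
\Gamma_1\to t_2-t_1\ \text{ in probability},\qquad \PP(\sL(a'))\to1 .
\end{equation}
Moreover, $|Q_tu_0|_\iy=e^t(1+4t)^{-d/2}h_0$ is strictly decreasing on $[0,1/4]$. Hence $\PP(\sU(A))\to1$ for some $A<h_0$.

Suppose that the asserted condition fails. Along a subsequence, $\log(1/\rho)\ge c\sqrt{\log N}$ in case (a), and $\log(1/\rho)\ge c\log N$ in case (b). In particular $\rho\to0$. We will contradict \eqref{contra}, passing to further subsequences before the sets are chosen.

Step 1: The critical densities. Let $\Lambda=-\log(\eps^d\Theta)$. Then $\Lambda\to\iy$, and
\[
\Lambda\le d\log(1/\eps)=\log N+\log(1/\rho).
\]
Define $a_j=\rho^{-1}(j!)^{1/j}e^{-\Lambda/j}$ for $j\ge1$. Then
\begin{equation}\label{aj}
\frac{m_j(a)}\Theta=e^{-a\rho}\Big(\frac a{a_j}\Big)^j,\qquad a_1=\frac\Theta N\to0,\qquad \frac{a_{j+1}}{a_j}\ge e^{\Lambda/(j(j+1))}.
\end{equation}
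Let $k$ be the largest index with $a_k<h_0$. Since $h_0<1$, we have $k\le\Lambda/\log(1/\rho)$. In case (b) this shows that $k$ is bounded. In both cases it gives
\begin{equation}\label{space}
\frac\Lambda{k^2}\ge\frac{\log^2(1/\rho)}{\log N+\log(1/\rho)}\ge c .
\end{equation}
We may assume that $k\to\iy$ or that $k$ is constant.

Step 2: The case $k\to\iy$. Here the rule is lexicographic. We have $\log(1/\rho)\le\Lambda/k=o(\log(1/\eps))$ and $k\le d\log(1/\eps)$. Thus $k^2g/\rho\to0$ and $k/N\to0$.

Assume that $a_k$ converges. If its limit is $h_0$, replace $k$ by $k-1$. By \eqref{aj} and \eqref{space} we then have
\[
\limsup a_k<h_0\le\liminf a_{k+1}.
\]
Choose $\limsup a_k<a<a'<h_0$. By \eqref{aj}, Lemma \ref{lem:low} applies with $\del$ small. For each $t\in(t_1,t_2)$, with probability tending to $1$, some site of $D'$ holds at least $k$ particles. That site precedes every site of $G$ in the lexicographic order. So no site of $G$ is selected unless $K_t\ge k+1$. It follows that $\Gamma_1-\Gamma_{k+1}\to0$ in probability.

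On $\sU(A)$, however, \eqref{up2} and \eqref{aj} give
\[
\E_0\Gamma_{k+1}\le Ck^2(A/a_{k+1})^{k+1}\to0 .
\]
This contradicts \eqref{contra}.

Step 3: The case of constant $k$. Fix $a=h_0/4$, $a'=h_0/2$, and the corresponding $D$ and $D'$. In the rest of the proof, constants do not depend on $G$, $t_1$ or $t_2$. We will show that, possibly after changing the constant $k$, the following hold for each $t\in(t_1,t_2)$ and large $N$:
\begin{gather}
\PP\Big(\sum_{x\in D'}\lfloor\eta_t(x)/k\rfloor\ge c\,m_k(h_0)\Big)\to1,\label{c1}\\
\E_0\#\{x\in G:\eta_t(x)\ge k\}\le C|G|\,m_k(h_0)\quad\text{on }\sU(h_0),\label{c2}\\
\E_0\Gamma_{k+1}\le C|G|(t_2-t_1)\quad\text{on }\sU(h_0).\label{c3}
\end{gather}
These suffice. Indeed, on the event in \eqref{c1} we have $K_t\ge k$. If $K_t=k$, the lexicographic rule does not select $G$. The uniform rule selects it with probability at most $\#\{x\in G:\eta_t(x)\ge k\}/(c\,m_k(h_0))$. As $\Gamma_1$ is bounded, it follows that
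\[
\limsup_N\E\Gamma_1\le C|G|(t_2-t_1).
\]
This contradicts \eqref{contra} when $G$ is small.

Suppose first that $\rho/g\to\iy$. By \eqref{aj}, $a_{j+1}/a_j\to\iy$ for each fixed $j$. Replacing $k$ by $k-1$ if $a_k$ has a positive limit, we may assume that $a_k\to0$ and $\liminf a_{k+1}>0$. Then $m_k(a)/\Theta\to\iy$, while $m_{k+1}(h_0)/\Theta$ and $m_k(h_0)/m_k(a)$ are bounded. Lemma \ref{lem:low} gives \eqref{c1}, and Lemma \ref{lem:up} gives \eqref{c2} and \eqref{c3}.

It remains to treat $\rho=O(g)$. In this case take $k=1$. Since $m_1(h_0)\sim h_0N$, statement \eqref{c1} follows from \eqref{contra}, and \eqref{c2} is a first moment bound. For \eqref{c3}, put $\lambda_r=\E_0\bar\zeta_r$. Let $x\in G$ and $|y-x|\le\eps$. Summing over the branching event that separates two particles gives, on $\sU(h_0)$,
\begin{align*}
\E_0\big[\bar\zeta_t(x)(\bar\zeta_t(y)-1_{\{x=y\}})\big]
&\le\lambda_t(x)\lambda_t(y)+2\int_0^t\sum_z\lambda_r(z)e^{2(t-r)}P^\eps_{t-r}(z,x)P^\eps_{t-r}(z,y)\,dr\\
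&\le\lambda_t(x)\big(\lambda_t(y)+Cg\big)\le C\rho g .
\end{align*}
For $d\le2$, inequality \eqref{G1} now gives $\E_0\Gamma_2\le C|G|\eps^{-d}g^2\to0$. For $d\ge3$ we have $g=\eps^2$, and \eqref{G2} gives
\[
N\E_0\Gamma_2\le C|G|\eps^{-d}\rho\,(\eps^2+t_2-t_1).
\]
Since $\eps^{-d}\rho=N$, \eqref{c3} holds in both cases.
\end{proof}

\end{document}
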